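\documentclass[12pt,oneside]{amsproc}
\usepackage{amsfonts,amssymb,amsmath}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spi}{Sp}
\DeclareMathOperator{\dia}{Df}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\ko}{\Bbbk}
\newcommand{\minel}{\hat{0}}
\newcommand{\dd}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[prop]{Construction}

\begin{document}

\title[Homology cycles: a short proof]{A short proof of Ayzenberg's theorem on homology cycles of locally standard torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $T^n$ acts locally standardly on a closed $2n$-manifold $X$, that the free orbits form a trivial bundle, and that the orbit space is orientable with acyclic proper faces. Ayzenberg showed that $H_*(X)$ is spanned by face, spine and diaphragm classes, found the relations between them, and described their intersections. We give a short self-contained proof, valid over any commutative ring. It uses neither sheaves on posets nor the theory of Buchsbaum rings. The additive structure comes from the periodic resolution over an exterior algebra. One computation with Thom classes then gives both the identification with the face ring and the socle theorem.
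\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

A smooth action of the torus $T=T^n$ on a closed connected $2n$-manifold $X$ is locally standard when $X$ is covered by invariant charts in which, up to an automorphism, $T$ rotates the coordinates of $\Co^n$. The quotient $Q=X/T$ is then a manifold with corners. Its faces $F_I$ are indexed by a simplicial poset $S$, and over each of them lies a closed submanifold $X_I\subseteq X$.

If $Q$ is a simple polytope, the cohomology ring of $X$ is the quotient of the face ring $\ko[S]$ by an ideal $\Theta$ generated by linear forms. This is a theorem of Davis and Januszkiewicz \cite{DJ}. Masuda and Panov \cite{MP} extended it to the case where $Q$ and all its faces are acyclic.

Ayzenberg \cite{Ay} removed the condition on $Q$ itself; see also \cite{AMPZ} for toric origami manifolds. We keep his assumptions throughout: \emph{$Q$ is orientable, its proper faces are acyclic over the ground ring $\ko$, and the free orbits form a trivial $T$-bundle}. Here $\ko$ may be any commutative ring with unit. Put $\Lambda_l=H_l(T)$, and let $\delta_{q+1}\colon H_{q+1}(Q,\dd Q)\to H_q(\dd Q)$ be the connecting map.

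\begin{thm}[Ayzenberg]\label{thmMain}
There is a decomposition $H_j(X)=\bigoplus_{k+l=j}H_{k,l}(X)$, and the following statements hold.
\begin{enumerate}
\item For $k>l$, the module $H_{k,l}(X)\cong H_k(Q)\otimes\Lambda_l$ is spanned by spine classes, that is, by $k$-cycles of $Q$ swept by $l$-dimensional subtori.

\item For $k<l$, the module $H_{k,l}(X)\cong H_k(Q,\dd Q)\otimes\Lambda_l$ is spanned by diaphragm classes, which arise in the same way from relative cycles. For $k<n$, the module $H_{k,k}(X)$ is spanned by diaphragm classes and face classes $[X_I]$, and its quotient by the face classes is $H_k(Q,\dd Q)\otimes\Lambda_k$. Finally, $H_{n,n}(X)=\ko\cdot[X]$.

\item Under the intersection product, the face classes span a ring isomorphic to $(\ko[S]/\Theta)/W$. The ideal $W$ lies in the socle of $\ko[S]/\Theta$ and is isomorphic to $\bigoplus_{q\leqslant n-2}\im\delta_{q+1}\otimes\Lambda_q$.

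\item The classes $[X_I]$ of proper faces span an ideal of $H_*(X)$, and this ideal annihilates the spine classes. A spine class is multiplied by a spine or diaphragm class by intersecting separately in $Q$ and in $T$.
\end{enumerate}
\end{thm}

The explicit formulas are in Theorem \ref{thmSocle} and Propositions \ref{propRelations}, \ref{propAdditive}, \ref{propFaceProducts} and \ref{propSpineProducts}.

The original proof occupies three papers. In \cite{Ay1}, a vanishing theorem is derived from a duality between a sheaf and a cosheaf on $S$, by means of a Taylor-type resolution and an extension of the Zeeman--McCrory spectral sequence. In \cite{Ay2}, it is used to compute modified spectral sequences of $Q$, $Q\times T$ and $X$, and the diagonal ranks are shown to be the $h'$-numbers of $S$. In \cite{Ay}, these ranks are matched with those of $\ko[S]/\Theta$ by Schenzel's theorem \cite{Sch,NS}. The socle theorem and integer coefficients are then treated separately.

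Our proof differs in three places. First, the vanishing theorem becomes a short dimension shift (Lemma \ref{lemmaVanishing}). Second, we compare spectral sequences only over $\dd Q$, where they degenerate, and attach the free part by the exact sequence of a pair. Third, we construct a map from the face ring to the homology of the non-free part, and check directly that it inverts $[X_I]\mapsto v_I$. This replaces the computation of ranks on both sides. The identity which shows that the map is well defined also proves the socle theorem. Apart from the quotient model of $X$, only textbook algebraic topology is used.

Several ingredients are borrowed. The statement of Lemma \ref{lemmaVanishing} and its use in comparing spectral sequences are from \cite{Ay1,Ay2}. The three types of cycles, and the idea of obtaining socle elements by pushing a cycle off $\dd Q$, are from \cite{Ay}. The resolution we use is Cartan's. It is dual to the Koszul complex, a standard tool of toric topology \cite{BP}, with which Franz \cite{Fr} proved that the orbit spectral sequence of a smooth toric variety degenerates. Lemma \ref{lemmaSpan} is the usual moving argument for toric varieties \cite[Sect.~5.2]{Fu}, and Lemma \ref{lemmaThom} is a version with supports of a relation in \cite{MP}. For another topological approach to the theorems of Schenzel and Novik--Swartz, over the rationals, see Fan \cite{Fan}.

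Two supplementary assertions of \cite[Prop.~5.6]{Ay} need a correction. They say that, over $\Zo$, the face classes span a direct summand of $H_{k,k}(X)$ and that $H_{k,l}(X)\cong H_{n-k,n-l}(X)$. We prove both over fields, and show that both can fail over $\Zo$ in the presence of torsion.

Section \ref{SecPrelim} fixes notation, and Section \ref{SecBoundary} computes the homology of the non-free part. Face classes are treated in Section \ref{SecFace}, the other classes in Section \ref{SecNonFace}, and products in Section \ref{SecIntersect}. Section \ref{SecExample} contains the example with torsion.

\section{Preliminaries}\label{SecPrelim}

\subsection{The quotient model}

Let $F_i$ be the facets of $Q$. The proper faces are the components of intersections of facets, and a face of codimension $s$ lies in exactly $s$ facets. The poset $S$ is the set of all faces ordered by reverse inclusion; its least element $\minel$ corresponds to $Q$. We write $|I|$ for the codimension of $F_I$. If $F_I\subseteq F_i$, we write $i\in I$ and call $i$ a vertex of $I$. Every set of vertices of $I$ is the vertex set of exactly one $K\leqslant I$.

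Let $T_I$ be the stabilizer over the interior of $F_I$. It is the direct product of the circles $T_i$, $i\in I$. Since the free part is trivial, $X$ is the quotient of $Y=Q\times T$ in which $T_I$-orbits over $F_I$ are collapsed \cite{Yo}. Let $f\colon Y\to X$ be the quotient map. Then $X_I=f(F_I\times T)$, and the non-free part of $X$ is
\[
Z=f(\dd Q\times T).
\]
The map $f$ identifies the interior of $Y$ with $X\setminus Z$, and $H_*(Q,\dd Q)\otimes\Lambda$ with $H_*(X,Z)$. So the exact sequence of the pair $(X,Z)$ reads
\begin{equation}\label{eqPair}
\cdots\to H_*(Z)\xrightarrow{\ \iota\ }H_*(X)\xrightarrow{\ \rho\ }H_*(Q,\dd Q)\otimes\Lambda\xrightarrow{f_*(\delta\otimes1)}H_{*-1}(Z)\to\cdots
\end{equation}

\subsection{Orientations}

Orient $Q$, $T$ and the circles $T_i$. This orients $Y$ and $X$, and gives an isomorphism $\det\colon\Lambda_n\to\ko$ and classes $\omega_i=[T_i]\in\Lambda_1$. We view $\Lambda$ as the exterior algebra on $\Lambda_1$. For each $I$ the classes $\omega_i$, $i\in I$, form part of a basis of $\Lambda_1$, and
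\[
H_*(T/T_I)=\Lambda/(\omega_i:i\in I).
\]

Choose an order $i_1,\ldots,i_s$ of the vertices of each $I$, and put
\[
\omega_I=\omega_{i_1}\wedge\ldots\wedge\omega_{i_s},\qquad c_I(a)=\det(\omega_I\wedge a)\quad\text{for }a\in\Lambda_{n-s}.
\]
Orient $T/T_I$ so that $a$ projects to $c_I(a)[T/T_I]$. For coordinate subtori, the $c_I(a)$ are the constants $C_{I,A}$ of \cite{Ay}. Orient $F_I$ so that its orientation, followed by the inward normals to $F_{i_s},\ldots,F_{i_1}$, is that of $Q$.

Near a point over the interior of $F_I$, the manifold $X$ looks like $F_I\times T/T_I\times\Co^s$. Here $X_i=\{z_i=0\}$, the modulus $|z_i|$ is the inward coordinate, and $T_i$ rotates $z_i$ positively. Thus the $X_i$ meet transversally, and the normal bundle of $X_I$ is a sum of oriented plane bundles. This orients $X_I$. Because the normals were listed in reverse order, the result is the product orientation of $F_I\times T/T_I$.

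Let $F_I$ be a facet of $F_J$, let $[I:J]=\pm1$ be their incidence number, and let $i$ be the vertex of $I$ not in $J$. Then
\begin{equation}\label{eqSign}
[I:J]\,\omega_I=\pm\,\omega_i\wedge\omega_J,\qquad\text{with a sign depending only on $n$ and $|J|$.}
\end{equation}
Indeed, the left side does not change if the vertices of $I$ are reordered. If $i$ is put first and followed by the vertices of $J$, then $[I:J]$ depends only on the dimensions.

\subsection{Filtrations}

For $p<n$, let $Q^p$ be the union of the faces of dimension at most $p$, and let $X^p=f(Q^p\times T)$. By acyclicity and Lefschetz duality, $H_*(F_I,\dd F_I)=\ko\cdot[F_I]$ for $I\neq\minel$. Hence proper faces behave as cells. The modules $C_p=H_p(Q^p,Q^{p-1})$ are free on the classes $[F_I]$ and form a complex $C$ with
\[
\dd[F_J]=\sum\nolimits_I[I:J][F_I].
\]
The homology of any union $G$ of proper faces is computed by the corresponding subcomplex $C(G)$. For $J=\minel$, the same formula defines a cycle $\dd[Q]\in C_{n-1}$, which represents $\delta_n[Q]$.

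Excision and the K\"unneth formula give
\begin{equation}\label{eqFirstPage}
H_{p+l}(X^p,X^{p-1})=\bigoplus_{\dim F_I=p}[F_I]\otimes H_l(T/T_I).
\end{equation}
This module vanishes for $l>p$. By induction on $p$,
\begin{equation}\label{eqDim}
H_j(X^p)=0\ \text{ for }j>2p,\qquad H_{2p}(X^p)\cong H_{2p}(X^p,X^{p-1}).
\end{equation}
The last module is free on the classes $[X_I]=[F_I]\otimes[T/T_I]$. For $\dim F_I=p$ and $a\in\Lambda_l$, we have in \eqref{eqFirstPage}
\begin{equation}\label{eqSweepFace}
f_*([F_I]\times a)=\begin{cases}c_I(a)[X_I],&\text{if }l=p,\\ 0,&\text{if }l>p.\end{cases}
\end{equation}

\subsection{The face ring}

Let $I\vee J\subseteq S$ index the components of $F_I\cap F_J$. If this set is nonempty, let $I\cap J$ be the greatest lower bound of $I$ and $J$. The face ring $\ko[S]$ is the commutative algebra with generators $v_I$ of degree $2|I|$ and relations
\begin{equation}\label{eqFaceRing}
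v_{\minel}=1,\qquad v_Iv_J=\sum_{E\in I\vee J}v_{I\cap J}\,v_E.
\end{equation}
Let $\ko[S]_+$ be its part of positive degree. The ideal $\Theta$ is generated by the forms $\theta_u=\sum_iu(\omega_i)v_i$, where $u$ runs over the linear maps $\Lambda_1\to\ko$.

For a chain $b=\sum b_I[F_I]\in C_q$ and a class $a\in\Lambda_q$, put
\[
L(b,a)=\sum b_Ic_I(a)\,v_I,\qquad R(b,a)=\sum b_Ic_I(a)\,[X_I].
\]
Suppose $\dim F_J=q+1$, and let $u(\omega)=\det(\omega\wedge\omega_J\wedge a)$. For $i\in J$ we have $u(\omega_i)=0$, and for $i\notin J$ we have $v_iv_J=\sum_{I\in i\vee J}v_I$. So \eqref{eqSign} gives
\begin{equation}\label{eqTheta}
L(\dd[F_J],a)=\pm\,\theta_uv_J.
\end{equation}
In particular, the elements $L(\dd[Q],a)$, $a\in\Lambda_{n-1}$, are exactly the forms $\theta_u$.

\begin{lemma}\label{lemmaSpan}
The elements $v_I$, $I\neq\minel$, span $\ko[S]_+$ modulo $\Theta\cdot\ko[S]_+$.
\end{lemma}

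\begin{proof}
Let $V$ be the sum of their span and $\Theta\cdot\ko[S]_+$. Take $I\neq\minel$. If $i\notin I$, then $v_iv_I\in V$ by \eqref{eqFaceRing}. If $i\in I$, choose $u$ with $u(\omega_i)=1$ and $u(\omega_j)=0$ for the other vertices $j$ of $I$. Then
\[
v_iv_I=\theta_uv_I-\sum_{j\notin I}u(\omega_j)v_jv_I\in V.
\]
So $v_iV\subseteq V$ for all $i$.

Now let $K\leqslant E$ and $E\neq\minel$. By repeated use of \eqref{eqFaceRing}, the product $\prod_{i\in K}v_i$ is the sum of $v_{K'}$ over all $K'$ with the same vertices as $K$. Among these, only $K$ has a common upper bound with $E$. Hence $v_Kv_E=(\prod_{i\in K}v_i)v_E\in V$. By \eqref{eqFaceRing}, $V$ is closed under multiplication, so $V=\ko[S]_+$.
\end{proof}

\section{Homology of the non-free part}\label{SecBoundary}

\subsection{A vanishing lemma}

Fix $l$, and consider the subcomplex
\[
N=\bigoplus_{I\neq\minel}[F_I]\otimes\sum_{i\in I}\omega_i\wedge\Lambda_{l-1}\ \subseteq\ C\otimes\Lambda_l.
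\]

\begin{lemma}\label{lemmaVanishing}
$H_p(N)=0$ for $p\geqslant l$.
\end{lemma}

\begin{proof}
Take a commuting variable $x_i$ for each facet. For a monomial $m$, let $G_m$ be the intersection of the facets $F_i$ with $x_i\mid m$; for $m=1$ this means $\dd Q$. Define complexes $K^j$ and chain maps $\kappa\colon K^j\to K^{j-1}$ by
\[
K^j=\bigoplus_{\deg m=j}C(G_m)\otimes\Lambda_{l-j}\,m,\qquad
\kappa(c\otimes a\,m)=\sum_{x_i\mid m}c\otimes(\omega_i\wedge a)\,\frac{m}{x_i}.
\]
Then $\kappa(K^1)=N$. We claim that the sequence
\[
0\to K^l\to\cdots\to K^2\to K^1\to N\to0
\]
is exact. This can be checked on the coefficient of each $[F_I]$, for all $l$ at once. These coefficients form the module $\Lambda[x_i:i\in I]$. Complete the $\omega_i$, $i\in I$, to a basis of $\Lambda_1$. Then this module, with the operator $\kappa$, is the graded tensor product of the exterior algebra on the added vectors and of one complex for each $i\in I$. The $i$-th complex has basis $x_i^r,\ \omega_ix_i^r$ ($r\geqslant0$) and differential $x_i^{r+1}\mapsto\omega_ix_i^r$, so it is the sum of $\ko\cdot1$ and a contractible complex. Thus there is no homology of positive degree in the variables $x_i$, which proves the claim.

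For $m\neq1$, the set $G_m$ is a disjoint union of acyclic faces. Hence $H_p(K^j)=0$ for $p,j\geqslant1$. Put $N^j=\kappa(K^j)$. For $p\geqslant l$, the exact sequences $0\to N^{j+1}\to K^j\to N^j\to0$ give injections
\[
H_p(N)=H_p(N^1)\hookrightarrow H_{p-1}(N^2)\hookrightarrow\cdots\hookrightarrow H_{p-l}(N^{l+1})=0.\qedhere
\]
\end{proof}

\subsection{Cycles in $Z$}

Let $A_q\subseteq H_{2q}(Z)$ be the span of the classes $[X_I]$ with $\dim F_I=q<n$, and let $A=\bigoplus_qA_q$. In this subsection $f_*$ denotes the map $H_*(\dd Q)\otimes\Lambda\to H_*(Z)$.

\begin{prop}\label{propZ}\mbox{}
\begin{enumerate}
\item The map $f_*$ vanishes on $H_k(\dd Q)\otimes\Lambda_l$ for $k<l$. For a cycle $b\in C_q$ and $a\in\Lambda_q$, we have $f_*([b]\otimes a)=R(b,a)\in A_q$.

\item The map $f_*$ is injective on $\bigoplus_{k\geqslant l}H_k(\dd Q)\otimes\Lambda_l$, and
\[
H_*(Z)=A\oplus\bigoplus_{k>l}f_*\bigl(H_k(\dd Q)\otimes\Lambda_l\bigr).
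\]

\item The linear relations between the classes $[X_I]$ in $A$ are spanned by the expressions $R(\dd[F_J],a)$ with $J\neq\minel$.
\end{enumerate}
\end{prop}

\begin{proof}
Every class in $H_k(\dd Q)$ comes from $Q^k$. So (1) follows from \eqref{eqDim} and \eqref{eqSweepFace}.

Filter $\dd Q\times T$ by the subsets $Q^p\times T$. The resulting spectral sequence has first page $C\otimes\Lambda$, and by the K\"unneth formula it degenerates at the second page. The map $f$ sends it to the spectral sequence $E^r_{p,l}$ of the filtration $X^p$ of $Z$. By \eqref{eqFirstPage}, the chain map $C\otimes\Lambda_l\to E^1_{*,l}$ is onto with kernel $N$. Lemma \ref{lemmaVanishing} shows that
\[
H_p(\dd Q)\otimes\Lambda_l\to E^2_{p,l}
\]
is bijective for $p>l$ and injective for $p=l$. Also $E^1_{p,l}=0$ for $p<l$.

Consider a differential leaving $E^r_{p,l}$, where $r\geqslant2$. If $p>l$, it vanishes because every class of its source comes from $\dd Q\times T$. If $p\leqslant l$, its target is zero. Hence $E^2=E^\infty$.

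By \eqref{eqDim}, the filtration of $H_{2q}(Z)$ is zero below level $q$ and equals $A_q$ at level $q$. Therefore $A_q=E^\infty_{q,q}=E^1_{q,q}/d^1E^1_{q+1,q}$. By \eqref{eqSweepFace}, this is statement (3). Both assertions of (2) have now been checked on the associated graded modules, so they hold.
\end{proof}

Together with \eqref{eqPair}, the proposition gives
\begin{equation}\label{eqKernel}
\Ker\iota=\bigoplus_{k\geqslant l}f_*(\im\delta_{k+1}\otimes\Lambda_l),\qquad
A\cap\Ker\iota=\bigoplus_qf_*(\im\delta_{q+1}\otimes\Lambda_q).
\end{equation}

\section{Relations between face classes}\label{SecFace}

For a closed subset $B\subseteq X$, write $H^*_B=H^*(X,X\setminus B)$. Let $\tau_I\in H^{2|I|}_{X_I}$ be the Thom class of $X_I$, with $\tau_{\minel}=1$. For $I\neq\minel$ we also regard $\tau_I$ as an element of $H^*_Z$.

\begin{lemma}\label{lemmaThom}
The assignment $v_I\mapsto\tau_I$ defines a multiplicative linear map $h\colon\ko[S]_+\to H^*_Z$, and hence a ring homomorphism $g\colon\ko[S]\to H^*(X)$.
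\end{lemma}

\begin{proof}
We check \eqref{eqFaceRing}. The product $\tau_I\tau_J$ lies in $H^*_{X_I\cap X_J}=\bigoplus_{E\in I\vee J}H^*_{X_E}$. By excision, its component at $E$ can be computed in a small neighborhood of $X_E$. There, transversality gives $\tau_K=\prod_{i\in K}\tau_i$ for all $K\leqslant E$. The vertex sets of $I\cap J$ and $E$ are the intersection and the union of those of $I$ and $J$. So the component is $\tau_{I\cap J}\tau_E$.
\end{proof}

The part of $X$ over a closed collar of $\dd Q$ is a compact oriented manifold with boundary, which deformation retracts onto $Z$. Lefschetz duality in it identifies $H^j_Z$ with $H_{2n-j}(Z)$ and turns cup products into cap products. Composing it with $h$, we obtain a linear map $\psi\colon\ko[S]_+\to H_*(Z)$ such that
\[
\psi(v_I)=[X_I],\qquad\psi(yw)=g(y)|_Z\frown\psi(w),\qquad\iota\psi(w)=g(w)\frown[X].
\]

Now let $y\in\ko[S]_+$. The class $g(y)$ vanishes on $X\setminus Z$, which is the interior of $Y$. Hence $f^*g(y)=0$ in $H^*(Y)$, and so also in $H^*(\dd Q\times T)$. For any cycle $b\in C_q$ and any $a\in\Lambda_q$, Proposition \ref{propZ}(1) gives
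\begin{equation}\label{eqMain}
\psi\bigl(y\,L(b,a)\bigr)=g(y)|_Z\frown f_*([b]\times a)=f_*\bigl(f^*g(y)\frown([b]\times a)\bigr)=0.
\end{equation}

\begin{prop}\label{propIso}
The map $\psi$ has image $A$ and kernel $\Theta\cdot\ko[S]_+$.
\end{prop}

\begin{proof}
Taking $b=\dd[Q]$ in \eqref{eqMain}, we see that $\psi$ vanishes on $\Theta\cdot\ko[S]_+$. By Lemma \ref{lemmaSpan}, it remains to consider linear combinations of the $v_I$. Their images fill $A$. If such a combination is sent to zero, then by Proposition \ref{propZ}(3) it is a sum of elements $L(\dd[F_J],a)$ with $J\neq\minel$. These lie in $\Theta\cdot\ko[S]_+$ by \eqref{eqTheta}.
\end{proof}

\begin{thm}[Ayzenberg]\label{thmSocle}
Let $q\leqslant n-1$, let $b\in C_q$ be a cycle, and let $a\in\Lambda_q$. Then $L(b,a)$ lies in the socle of $\ko[S]/\Theta$; more precisely, $\ko[S]_+\cdot L(b,a)\subseteq\Theta$.
\end{thm}

\begin{proof}
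Combine \eqref{eqMain} with Proposition \ref{propIso}.
\end{proof}

Let $W\subseteq\ko[S]/\Theta$ be the span of the elements $L(b,a)$, where $q\leqslant n-2$, $a\in\Lambda_q$, and $b\in C_q$ is a cycle with $[b]\in\im\delta_{q+1}$. By Theorem \ref{thmSocle}, it is an ideal contained in the socle.

\begin{prop}\label{propRelations}
The linear relations between the face classes in $H_*(X)$ are spanned by
\begin{enumerate}
\item $R(\dd[F_J],a)$, where $J\in S$, $\dim F_J=q+1$ and $a\in\Lambda_q$;
\item $R(b,a)$, where $q\leqslant n-2$, $[b]\in\im\delta_{q+1}$ and $a\in\Lambda_q$.
\end{enumerate}
The first type alone gives a presentation of the $\ko$-module $\ko[S]/\Theta$ on the generators $v_I$. The map $g$ factors through $\ko[S]/\Theta$, where its kernel is $W$, and $W\cong\bigoplus_{q\leqslant n-2}\im\delta_{q+1}\otimes\Lambda_q$.
\end{prop}

\begin{proof}
The class $[X]$ satisfies no relation, and the proper face classes span a copy of $A/(A\cap\Ker\iota)$. The relations in $A$ are those of type (1) with $J\neq\minel$. By \eqref{eqKernel}, we must add $R(b,a)$ for $[b]\in\im\delta_{q+1}$. For $q\leqslant n-2$, these are the relations of type (2). For $q=n-1$, the cycle $b$ is a multiple of $\dd[Q]$, and we get type (1) with $J=\minel$.

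Under the isomorphism $A\cong\ko[S]_+/\Theta\cdot\ko[S]_+$, the relations with $q=n-1$ become the forms $\theta_u$. Dividing by them gives $\ko[S]_+/\Theta$ and changes degree $2$ only. The other summands of $A\cap\Ker\iota$ lie in degrees at least $4$ and become $W$. By Proposition \ref{propZ}(2), they are isomorphic to $\im\delta_{q+1}\otimes\Lambda_q$.
\end{proof}

\section{Spine and diaphragm classes}\label{SecNonFace}

A bar over a homology class will denote its image in $H_*(Q,\dd Q)$. Recall that $\Lambda_l$ is spanned by classes of $l$-dimensional subtori.

\begin{con}
For $\eta\in H_k(Q)$ and $a\in\Lambda_l$, put $\spi_{\eta,a}=f_*(\eta\times a)\in H_{k+l}(X)$. For $k>l$, these are the \emph{spine classes}, and $H_{k,l}(X)$ is their span.
\end{con}

\begin{con}
Let $k\leqslant l\leqslant n$. By \eqref{eqDim}, the map $H_{k+l}(X)\to H_{k+l}(X,X^{k-1})$ is bijective. For $\xi\in H_k(Q,Q^{k-1})$ and $a\in\Lambda_l$, let $\dia_{\xi,a}\in H_{k+l}(X)$ be the class corresponding to $f_*(\xi\times a)$. Let $H_{k,l}(X)$ be the span of these classes. For $k<n$, they are the \emph{diaphragm classes}. For $k=l=n$, they are the multiples of $[X]$.
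\end{con}

Thus $\dia_{\xi,a}$ is represented by any cycle of $X$ which agrees with the swept relative cycle modulo $X^{k-1}$, for example by the pseudomanifold used in \cite{Ay}. For $k\leqslant l$, we have $\spi_{\eta,a}=\dia_{\xi,a}$, where $\xi$ is the image of $\eta$. So $f_*$ maps $H_k(Q)\otimes\Lambda_l$ to $H_{k,l}(X)$ for all $k$ and $l$. By construction,
\begin{equation}\label{eqRho}
\rho(\spi_{\eta,a})=\bar\eta\otimes a,\qquad\rho(\dia_{\xi,a})=\bar\xi\otimes a,\qquad\rho[X_I]=0\ \text{ for }I\neq\minel.
\end{equation}

\begin{prop}\label{propAdditive}\mbox{}
\begin{enumerate}
\item For $k\leqslant l$, the map $\rho\colon H_{k,l}(X)\to H_k(Q,\dd Q)\otimes\Lambda_l$ is onto. Its kernel is zero for $k<l$. For $k=l$, its kernel is spanned by the proper face classes of dimension $2k$.

\item For $k>l$, the map $f_*\colon H_k(Q)\otimes\Lambda_l\to H_{k,l}(X)$ is bijective.

\item $H_*(X)=\bigoplus_{k,l}H_{k,l}(X)$.
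\end{enumerate}
\end{prop}

\begin{proof}
The homology of $(\dd Q,Q^{k-1})$ is computed by the part of $C$ in degrees $\geqslant k$. So the triple $(Q,\dd Q,Q^{k-1})$ gives an exact sequence
\[
C_k\to H_k(Q,Q^{k-1})\to H_k(Q,\dd Q)\to0.
\]
By \eqref{eqRho}, the map in (1) is onto, and its kernel is spanned by the classes $\dia_{b,a}$ with $b\in C_k$. By \eqref{eqSweepFace}, such a class is $0$ for $l>k$ and is $R(b,a)$ for $l=k$. This proves (1), and also shows how a diaphragm class depends on the lift $\xi$ of $\bar\xi$.

\emph{Generation.} Let $x\in H_*(X)$. By (1), after subtracting classes $\dia_{\xi,a}$, we may assume that $\rho(x)$ has only components with $k>l$. Then $(\delta\otimes1)\rho(x)$ lies in the range where $f_*$ is injective by Proposition \ref{propZ}(2). By \eqref{eqPair}, it is zero. Hence $\rho(x)$ comes from $\bigoplus_{k>l}H_k(Q)\otimes\Lambda_l$, and after subtracting spine classes we have $\rho(x)=0$. Now $x$ comes from $H_*(Z)$. By Proposition \ref{propZ}(2), it is a combination of spine and face classes.

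\emph{Independence.} Suppose that
\[
f_*y+\sum_{k\leqslant l}x_{k,l}=0,\qquad y\in\bigoplus_{k>l}H_k(Q)\otimes\Lambda_l,\quad x_{k,l}\in H_{k,l}(X).
\]
Apply $\rho$ and compare bidegrees. By (1), $x_{k,l}=0$ for $k<l$, and $x_{k,k}=\iota(\alpha_k)$ with $\alpha_k\in A_k$ (where $A_n=0$). Moreover, $y$ is the image of some $y'\in\bigoplus_{k>l}H_k(\dd Q)\otimes\Lambda_l$. The element $f_*y'+\sum\alpha_k$ of $H_*(Z)$ lies in $\Ker\iota$. By \eqref{eqKernel} and Proposition \ref{propZ}(2), we get $y'\in\im\delta\otimes\Lambda$ and $\alpha_k\in\Ker\iota$. Thus $y=0$ and $x_{k,k}=0$. This proves (2) and (3).
\end{proof}

The surjection in (1) splits whenever $H_k(Q,\dd Q)$ is projective, in particular over a field. Over a field we also have $H_{k,l}(X)\cong H_{n-k,n-l}(X)$. For $k\neq l$, this is Lefschetz duality in $Q$ together with duality in $T$. For $k=l$, it follows by subtracting the off-diagonal terms from the equality $\dim H_{2k}(X)=\dim H_{2n-2k}(X)$. Over $\Zo$, the same argument gives equality of ranks.

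\section{Intersection products}\label{SecIntersect}

Let $x^*\in H^*(X)$ be the Poincar\'e dual of $x\in H_*(X)$. The intersection product is $x\cdot y=x^*\frown y$. We use a dot also for the intersection products in $T$, $Q$ and $Y$; in the last two cases the first factor is a class relative to the boundary.

\begin{prop}\label{propFaceProducts}
We have $[X_I]\cdot[X_J]=\sum_{E\in I\vee J}[X_{I\cap J}]\cdot[X_E]$, and $v_I\mapsto[X_I]$ defines a ring isomorphism of $(\ko[S]/\Theta)/W$ onto the span of the face classes. The proper face classes span an ideal of $H_*(X)$.
\end{prop}

\begin{proof}
Since $[X_I]^*=g(v_I)$, the first sentence follows from Lemma \ref{lemmaThom} and Proposition \ref{propRelations}.

Let $I\neq\minel$. Any product $x^*\frown[X_I]$ comes from $H_*(X_I)$. The manifold $X_I$, with the action of $T/T_I$, satisfies our standing assumptions, and its orbit space $F_I$ is acyclic. So $H_k(F_I)=0$ for $k>0$, and $H_k(F_I,\dd F_I)=0$ for $k<\dim F_I$. By Proposition \ref{propAdditive}, the module $H_*(X_I)$ is spanned by the classes $[X_J]$ with $J\geqslant I$.
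\end{proof}

\begin{prop}\label{propSpineProducts}
For $x\in H_*(X)$ and $y\in H_*(Y)$, we have $x\cdot f_*y=f_*(\rho(x)\cdot y)$. In particular, $[X_I]\cdot\spi_{\eta,a}=0$ for $I\neq\minel$, and
\[
\dia_{\xi,a'}\cdot\spi_{\eta,a}=\pm\spi_{\bar\xi\cdot\eta,\;a'\cdot a},\qquad
\spi_{\zeta,a'}\cdot\spi_{\eta,a}=\pm\spi_{\bar\zeta\cdot\eta,\;a'\cdot a},
\]
where the signs depend only on the degrees.
\end{prop}

\begin{proof}
In $H_*(X,Z)$, the class $f_*[Y]$ is the image of $[X]$. Hence $f_*(f^*x^*\frown[Y])=x^*\frown f_*[Y]$ is the image of $x$. In other words, $f^*x^*$ is the Lefschetz dual of $\rho(x)$. Therefore
\[
x\cdot f_*y=f_*(f^*x^*\frown y)=f_*(\rho(x)\cdot y).
\]
The special cases follow from \eqref{eqRho}, because intersections in $Q\times T$ are computed factorwise, up to the usual sign.
\end{proof}

If the factors have bidegrees $(k_1,l_1)$ and $(k_2,l_2)$, these products have bidegree $(k_1+k_2-n,\,l_1+l_2-n)$. They are spine classes when $k_1+k_2>l_1+l_2$, which always holds for two spine classes, and diaphragm classes otherwise. This completes the proof of Theorem \ref{thmMain}.

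\section{An example with torsion}\label{SecExample}

Let $\ko=\Zo$ and $n=3$. Let $Q$ be the interval bundle over the Klein bottle with orientable total space. Its boundary is a $2$-torus. Tile this torus by hexagons, properly colored in three colors, and take them as the facets of $Q$. Assign the $j$-th coordinate circle of $T^3$ to the facets of color $j$. Explicitly,
\[
X=\{(x,z)\in Q\times\Co^3:\ |z_j|^2=r_j(x),\ j=1,2,3\},
\]
where $r_j\geqslant0$ is a defining function for the union of the facets of color $j$.

We have $H_1(Q)=\Zo\oplus\Zo/2$, $H_2(Q)=0$ and $H_1(Q,\dd Q)=\Zo/2$. The image of $H_1(\dd Q)$ in $H_1(Q)$ is $2\Zo\oplus\Zo/2$. By Proposition \ref{propAdditive},
\[
H_{2,1}(X)=0,\qquad H_3(X)=H_{1,2}(X)\cong(\Zo/2)^3.
\]
So $H_{k,l}(X)$ and $H_{n-k,n-l}(X)$ need not be isomorphic.

By Poincar\'e duality, the torsion subgroup of $H_2(X)=H_{1,1}(X)$ is also $(\Zo/2)^3$. By Proposition \ref{propZ} and \eqref{eqKernel}, the span of the face classes in this group contains
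\[
\bigl(H_1(\dd Q)/\im\delta_2\bigr)\otimes\Lambda_1\cong\Zo^3\oplus(\Zo/2)^3.
\]
The quotient by this span is $H_1(Q,\dd Q)\otimes\Lambda_1\cong(\Zo/2)^3$. If the span were a direct summand, $H_2(X)$ would contain $(\Zo/2)^6$. Hence it is not a direct summand.

\end{document}
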